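\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Ao}{\ensuremath{\mathbb{A}^1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\smk}{\operatorname{Sm}_k}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\inthom}{\mathbf{Hom}}
\newcommand{\haut}{\operatorname{hAut}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Locally Trivial Maps and $\mathbb{A}^1$-Local Fibre Sequences}
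\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the effect of $\Ao$-localization on fibre sequences
of simplicial sheaves over a perfect field. We show that every Nisnevich
locally trivial map with $\Ao$-connected fibre is universally $\Ao$-local.
Over an $\Ao$-connected base, this turns the criterion of Berrick--Dror Farjoun
and Wendt into a local one. For arbitrary fibres, the result holds after
one suspension. The main step is that the automorphisms of a strongly
$\Ao$-invariant sheaf of groups again form a strongly $\Ao$-invariant sheaf.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we ask which fibre sequences of simplicial Nisnevich sheaves
over a perfect field $k$ survive the $\Ao$-localization functor $L$. A morphism
$p:E\to B$ is \emph{universally $\Ao$-local} if $L$ preserves all homotopy
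pullbacks of $p$. Such morphisms give rise to long exact sequences of
$\Ao$-homotopy sheaves.

Extending a theorem of Berrick and Dror Farjoun \cite{bf}, Wendt characterized
these morphisms for any proper localization of simplicial sheaves
\cite[Theorem 1]{flocal}. In essence, the fibrewise localization of $p$ has to
be pulled back from $LB$. A version for arbitrary modalities is due to Myers
\cite{myers}. The condition is hard to test, because $LB$ is rarely known
explicitly. For a locally trivial morphism with fibre $F$, Wendt showed that it
holds \emph{provided} the sheaf $\pi_0\haut(LF)$ of homotopy self-equivalences
is strongly $\Ao$-invariant \cite[Theorem 2]{flocal}. To our knowledge, this
hypothesis has only been checked in special cases. For spheres, it was obtained
from computations with units of Grothendieck--Witt rings
\cite{units,bachmann:units}. For torsors there is a parallel hypothesis on
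$\pi_0$ of the localized structure group, cf.\ \cite[Chapter 6]{morel} and
\cite[Section 2.3]{aww}, which is established for reductive groups in \cite{bhs}.

Our main goal is to show that for $\Ao$-connected fibres no hypothesis is
needed. The criterion then becomes local on $B$ and no longer involves $LB$,
cf.\ Theorem~\ref{thm:criterion}:

\begin{mainthm}\label{main:1}
Let $p:E\to B$ be a morphism of simplicial sheaves on $\smk$ whose fibrewise
$\Ao$-localization $\overline p:\overline E\to B$ has connected fibres.
Consider the following statements:
\begin{enumerate}[(i)]
\item The map $p$ is universally $\Ao$-local.
\item The map $\overline p$ is Nisnevich locally trivial, with a connected
$\Ao$-local fibre.
\item The homotopy sheaves $\pi_n(\overline E/B)$, $n\geq1$, are locally
constant in the sense of Definition~\ref{def:lc}.
\end{enumerate}
Then (ii) implies (iii), and (iii) implies (i). If $B$ is $\Ao$-connected, the
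three statements are equivalent.
\end{mainthm}

For locally trivial maps we obtain the following,
cf.\ Theorem~\ref{thm:connected}, Proposition~\ref{prop:susp} and
Corollary~\ref{cor:sigmalocal}. We call a simplicial sheaf \emph{$\Sigma$-local}
if it is local with respect to all maps which become $\Ao$-equivalences after
one suspension. Any limit of loop spaces of $\Ao$-local objects is an example.

\begin{mainthm}\label{main:2}
Let $F$ be a simplicial sheaf on $\smk$.
\begin{enumerate}[(i)]
\item If $F$ is $\Ao$-connected, then $\pi_0\haut(LF)$ is strongly
$\Ao$-invariant, $B\haut(LF)$ is $\Ao$-local, and every Nisnevich locally
trivial morphism with fibre $F$ is universally $\Ao$-local.
\item The same conclusions hold if $LF$ is $\Sigma$-local. If $F$ is a simplicial
sheaf of groups, this condition is also necessary.
\item Let $F$ be arbitrary, $E\to B$ Nisnevich locally trivial with fibre $F$,
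and $B'\to B$ an $\Ao$-equivalence. Then
$\Sigma(B'\times_BE)_+\to\Sigma E_+$ is an $\Ao$-equivalence.
\end{enumerate}
\end{mainthm}

Part (i) is false for general $F$, and the suspension in (iii) cannot be
omitted, cf.\ Remark~\ref{rem:limits}. In real cohesive homotopy theory, the
analogue of (i) holds for all fibres \cite{myers}. In the algebraic setting, the
obstruction is that $\Ao$-invariant sheaves of groups need not be strongly
$\Ao$-invariant. Postnikov towers reduce both theorems to the statement that
this does not happen for sheaves of automorphisms, cf.\ Corollaries~\ref{cor:aut}
and \ref{cor:out}:

\begin{mainthm}\label{main:3}
If $G$ is a strongly $\Ao$-invariant sheaf of groups on $\smk$, then so are
$\Aut(G)$ and $\Out(G)$.
\end{mainthm}

The difficulty is to trivialize $\Aut(G)$-torsors over the affine line, with
no additive structure and no transfers available. We remove the singular points
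of a rational section in three steps. Rational points are handled by a
specialization map which is natural for all morphisms of sheaves of
\emph{sets}. Separable points become rational after a field extension, and we
descend along a Nisnevich covering of the line. Inseparable points are deformed
to separable ones.

\emph{Structure of the paper:} Section~\ref{sec:prelim} collects preliminaries,
and Section~\ref{sec:fibwise} recalls fibrewise localization together with the
known criterion. In Section~\ref{sec:strong}, we prove a criterion for strong
$\Ao$-invariance, which is applied to sheaves of automorphisms in
Section~\ref{sec:aut}. Section~\ref{sec:char} contains the characterization of
universally $\Ao$-local maps. Section~\ref{sec:appl} treats arbitrary fibres,
homotopy distributivity and spherical fibrations.

\section{Preliminaries on simplicial sheaves}
\label{sec:prelim}

\subsection{Conventions}
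Throughout, $k$ is a perfect field and $\smk$ is the category of smooth
separated $k$-schemes of finite type, with the Nisnevich topology. A
\emph{space} is a simplicial sheaf on $\smk$. We work in the associated
$\infty$-topos \cite{htt}. Thus limits, colimits and internal homs $\inthom$ are
derived, and \emph{equivalence} means local weak equivalence. A \emph{cover} is
a morphism which is an epimorphism on the sheaves $\pi_0$. Equivalences can be
detected after pullback to a cover. A connected space has a $k$-point, unique up
to homotopy, and this point is a cover. Postnikov towers converge, also relative
to a base, because the small Nisnevich site of a smooth scheme has finite
homotopy dimension, cf.\ \cite[Section 1.1]{bachmann}.

A morphism $E\to B$ is \emph{locally trivial with fibre $F$} if
$B'\times_BE\simeq B'\times F$ over some cover $B'\to B$. These morphisms are
classified by the connected space $B\haut(F)$, where $\haut(F)$ is the space of
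self-equivalences of $F$, cf.\ \cite{classify} or \cite[Section 6.1.6]{htt}.

A space $T$ is \emph{$\Ao$-local} if $T(U)\simeq T(U\times\Ao)$ for all
$U\in\smk$, and \emph{$\Ao$-connected} if $LT$ is connected. The map $T\to LT$
is always a cover \cite[\S2, Corollary 3.22]{mv}. A sheaf of groups $G$ is
\emph{strongly $\Ao$-invariant} if $H^0(-,G)$ and $H^1(-,G)$ are $\Ao$-invariant,
or equivalently if $BG$ is $\Ao$-local. We use the following theorem of Morel,
cf.\ \cite[Chapters 5 and 6]{morel} and \cite[Sections 1.3 and 1.4]{bachmann}.

\begin{theorem}\label{thm:morel}
If $T$ is a pointed $\Ao$-local space, then $\pi_n(T)$ is strongly
$\Ao$-invariant for all $n\geq1$. Conversely, a pointed connected space with
strongly $\Ao$-invariant homotopy sheaves is $\Ao$-local.
\end{theorem}

\subsection{Essentially smooth schemes}
A scheme is \emph{essentially smooth} if it is a cofiltered limit of smooth
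$k$-schemes with affine \'etale transition maps. Spaces are evaluated on such
schemes by taking filtered colimits. Sections, torsors and identities between
them therefore descend to a finite stage; we refer to this as \emph{continuity}.
By a \emph{field} we mean an essentially smooth one, e.g.\ a finitely generated
extension of $k$. By a \emph{henselian local scheme} we mean the henselization
of a smooth $k$-scheme at a point.

Let $S$ be henselian local, with residue field $\kappa$ and regular parameters
$t_1,\dots,t_n$. As $k$ is perfect, there is a $k$-morphism
$\rho:S\to\Spec\kappa$ retracting $S$ to its closed point, and
$(t_1,\dots,t_n,\rho)$ identifies $S$ with the henselization of
$\mathbb A^n_\kappa$ at the origin, cf.\ \cite[Section 1.6]{bachmann}.

For $Y$ henselian local, we write $X_Y$ for the henselization of
$\mathbb A^1_Y$ at the origin of the closed fibre, and $t$ for its coordinate.
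We identify $Y$ with $\{t=0\}\subset X_Y$ and put $X_Y^\circ=X_Y\setminus Y$.
Every henselian local scheme of positive dimension has the form $X_Y$.

A \emph{neighbourhood} of a closed subscheme $Z\subset V$ is a cofiltered limit
$V'\to V$, with affine transition maps, of \'etale $V$-schemes which are
isomorphisms over $Z$. For every space $T$, Nisnevich descent gives
\[
T(V)\simeq T(V\setminus Z)\times_{T(V'\setminus Z)}T(V').
\]
In particular, sections and torsors can be glued from $V\setminus Z$ and $V'$.
If $Z$ is local and henselian, then the henselization of $V$ at the closed point
of $Z$ is a neighbourhood of $Z$.

The following is a variant of Gabber's argument for the Gersten conjecture,
cf.\ \cite{chk}.

\begin{lemma}\label{lem:gersten}
Let $T$ be a pointed $\Ao$-local space, let $Y$ be henselian local, and let $V$
be $X_Y$ or $X_Y^\circ$. If $\xi\in\pi_0(T(V))$ is trivial on a dense open
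subscheme, then $\xi$ is trivial.
\end{lemma}

\begin{proof}
Write $X=X_Y$ as the henselization of $\mathbb A^n_\kappa$ at the origin, with
$t=t_1$. Choose a function $g\neq0$ on $X$ such that $\xi$ is trivial away from
$Z=\{g=0\}$. We may assume that $g$ is not a unit. If $V=X_Y^\circ$, we may also
assume that $n\geq2$ and that $t_1$ does not divide $g$. After a substitution
$t_i\mapsto t_i+t_n^{m_i}$ for $i<n$, leaving $t_1$ fixed if $V=X_Y^\circ$, we
have $g(0,\dots,0,t_n)\neq0$.

Let $W$ be the henselization of $\mathbb A^{n-1}_\kappa$ at the origin. Then $Z$
is the henselization of a quasi-finite $W$-scheme at a point of its closed
fibre, so $Z$ is finite over $W$. By Nakayama's lemma, $t_n$ embeds $Z$ into
$\mathbb A^1_W$. Thus $Z$ is closed in $\mathbb P^1_W$, and $X$ is a
neighbourhood of it. Put $W'=W$ if $V=X$, and $W'=W\setminus\{t_1=0\}$ otherwise,
so that $V=X\times_WW'$.

Gluing $\xi$ with the base point gives a class on $\mathbb P^1_{W'}$ which
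restricts to $\xi$ and is trivial along the section $\infty$. By
$\Ao$-invariance, it is trivial on $\mathbb P^1_{W'}\setminus0$, hence along the
section $1$, hence on $\mathbb A^1_{W'}$. Therefore $\xi$ is trivial.
\end{proof}

Applying this on stalks to an $\Ao$-invariant sheaf of groups $\Gamma$, we see
that restriction to a dense open subscheme is injective for $\Gamma$, and hence
for $\Gamma$-torsors. This will be used without further mention.

\section{Fibrewise localization and universally $\mathbb A^1$-local maps}
\label{sec:fibwise}

In this section, we recall the known criterion in the form in which we need it.
The results are essentially contained in \cite{flocal}, \cite{myers} and
\cite[Section 3]{hoyois}; we include the short proofs.

A space $E$ over $B$ is \emph{fibrewise local} if
$\Map_B(Z,E)\to\Map_B(Z\times\Ao,E)$ is an equivalence for all $Z\to B$. It
suffices to test this on $Z\in\smk$, so there is a corresponding localization
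of spaces over $B$. We denote it by $E\to\overline E$ and call it the
\emph{fibrewise localization}.

\begin{lemma}\label{lem:fibwise}
\begin{enumerate}[(i)]
\item Fibrewise localization commutes with base change, and $E\to\overline E$
is an $\Ao$-equivalence.
\item If $B$ is $\Ao$-local, then $\overline E\simeq LE$.
\item If $E'\to B'$ is a morphism of $\Ao$-local spaces, then
$L(Z\times_{B'}E')\simeq LZ\times_{B'}E'$ for every $Z\to B'$.
\item If $E\to B$ is locally trivial with fibre $F$, then $\overline E\to B$ is
locally trivial with fibre $LF$. If $F$ is $\Ao$-local, then $E\simeq\overline E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g:B'\to B$, both the pullback $g^*$ and its left adjoint $g_!$ preserve
colimits and maps of the form $Z\times\Ao\to Z$. Hence both preserve fibrewise
local equivalences, and by adjunction $g^*$ preserves fibrewise local objects.
This proves (i), taking $g:B\to\ast$ for the second assertion. If $B$ is
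$\Ao$-local, then $E$ is fibrewise local if and only if it is $\Ao$-local, which
gives (ii). Statements (iii) and (iv) follow from (i) and (ii).
\end{proof}

\begin{definition}
A morphism $p:E\to B$ is \emph{universally $\Ao$-local} if
$L(Z\times_BE)\to LZ\times_{LB}LE$ is an equivalence for every $Z\to B$. It is
\emph{extended} if $E\to B\times_{LB}LE$ is an equivalence.
\end{definition}

For simplicial fibrations, the first notion is that of \cite[Section 4]{flocal}.
Extended maps are the modal \'etale maps of \cite{myers}; their truncated
versions are studied as higher $\Ao$-coverings in \cite{gw,maity}.

By Lemma~\ref{lem:fibwise}(iii), a morphism is extended if and only if it is a
pullback of a morphism of $\Ao$-local spaces. Consequently, the spaces over $B$
which are extended are closed under limits. Extended maps are also closed under
composition, by pasting of pullback squares.

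\begin{proposition}\label{prop:old}
A morphism $p:E\to B$ is universally $\Ao$-local if and only if
$\overline p:\overline E\to B$ is extended.
\end{proposition}

\begin{proof}
Assume that $\overline p$ is extended. For $Z\to B$, the map
$Z\times_BE\to Z\times_B\overline E=Z\times_{LB}LE$ is an $\Ao$-equivalence, and
the localization of its target is $LZ\times_{LB}LE$ by Lemma~\ref{lem:fibwise}.

Conversely, assume that $p$ is universally $\Ao$-local. As $B\times_{LB}LE$ is
fibrewise local, it receives a map from $\overline E$. The pullback of this map
to an $\Ao$-local space $U$ over $B$ is the equivalence
$L(U\times_BE)\to U\times_{LB}LE$. Such $U$ cover $B$. Indeed, every smooth
scheme is Zariski locally a subscheme of some $\Gm^r$, and these subschemes are
$\Ao$-local.
\end{proof}

\begin{lemma}\label{lem:classify}
For an $\Ao$-local space $F$, the space $B\haut(F)$ is $\Ao$-local if and only if
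all locally trivial morphisms with fibre $F$ are extended.
\end{lemma}

\begin{proof}
Let $E\to B=B\haut(F)$ be the universal morphism. If $B$ is $\Ao$-local, then so
is $E$ by Lemma~\ref{lem:fibwise}(ii) and (iv). Hence all pullbacks of $E\to B$
are extended. Conversely, assume that $E\to B$ is extended. Then $LE\to LB$ has
fibre $F$ over the base point, and $LB$ is connected. So $LE\to LB$ is locally
trivial with fibre $F$. Its classifying map $LB\to B$ is a retraction of
$B\to LB$, and retracts of $\Ao$-local spaces are $\Ao$-local.
\end{proof}

\section{A criterion for strong $\mathbb A^1$-invariance}
\label{sec:strong}

In this section, we isolate two properties which together force a sheaf of
groups to be strongly $\Ao$-invariant. Torsors are right torsors for the
Nisnevich topology. Sections over $\Gm\times Y$ are pulled back to $X_Y^\circ$
along the canonical map.

\begin{definition}
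Let $\Gamma$ be an $\Ao$-invariant sheaf of groups. We consider the following
properties.
\begin{enumerate}
\item[(F)] For every henselian local $Y$, we have
$\Gamma(X_Y^\circ)=\Gamma(X_Y)\cdot\Gamma(\Gm\times Y)$.
\item[(D)] Let $K$ be a field, let $Z=\Spec A\subset\mathbb A^1_K$ be a closed
subscheme which is \'etale over $K$ and does not contain $0$, and put
$U=\mathbb A^1_K\setminus Z$. Let $\gamma\in\Gamma(U_A)$ and $c\in\Gamma(K)$.
Assume that $\gamma(0)=c_A$ and that the two pullbacks of $\gamma$ to
$U_{A\otimes_KA}$ agree. Then there is a unique $b\in\Gamma(U)$ with $b_A=\gamma$
and $b(0)=c$.
\end{enumerate}
\end{definition}

Note that (D) only refers to the underlying sheaf of sets. In the situation of
(D), the \'etale map $\mathbb A^1_A\to\mathbb A^1_K$ has a tautological section
over $Z$. Hence $\{U,\mathbb A^1_A\}$ is a Nisnevich covering of $\mathbb A^1_K$.

\begin{lemma}\label{lem:FD}
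A strongly $\Ao$-invariant sheaf of groups $H$ satisfies (F) and (D).
\end{lemma}

\begin{proof}
An element of $H(X_Y^\circ)$ glues the trivial torsors on $X_Y$ and
$\Gm\times Y$ to a torsor on $\mathbb A^1_Y$. This torsor is trivial, because
$H^1(\mathbb A^1_Y,H)=H^1(Y,H)=\ast$. This proves (F).

For (D), we may translate so that $c=1$. Taking $\gamma$ on $U_A$ and $1$ on
$\mathbb A^1_{A\otimes A}$ defines a cocycle for the covering
$\{U,\mathbb A^1_A\}$. The associated torsor is trivial. Hence
$\gamma=a^{-1}b'_A$ with $a\in H(\mathbb A^1_A)=H(A)$ and $b'\in H(U)$.
Evaluation at $0$ gives $a=b'(0)_A$, so $b=b'(0)^{-1}b'$ is as required. For
uniqueness, suppose that $b_A=1$ and $b(0)=1$. Then $b$ and
$1\in H(\mathbb A^1_A)$ glue to a section over $\mathbb A^1_K$. It is constant,
so $b=1$.
\end{proof}

\subsection{Residues}
In the next two lemmas, $\Gamma$ is an $\Ao$-invariant sheaf of groups
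satisfying (F).

\begin{lemma}\label{lem:residue}
Let $W$ be essentially smooth, and let $V\to\mathbb A^1_W$ be a neighbourhood of
the zero section $W$. Let $P$ be a $\Gamma$-torsor on $V$ with a section $s$ over
$V\setminus W$. Then there is a unique $b\in\Gamma(\Gm\times W)$ such that
$b|_{1\times W}=1$ and $sb^{-1}$ extends to $V$.
\end{lemma}

\begin{proof}
If $b$ and $b'$ are two such elements, then $b'b^{-1}$ extends to $V$. By gluing,
it extends to $\mathbb A^1_W$. It is therefore constant, hence equal to $1$.

For existence, continuity allows us to assume that $W$ is smooth and $V$ is
\'etale over $\mathbb A^1_W$. By uniqueness, the problem is Nisnevich local on
$W$, so we may further pass to the case where $W$ is henselian local. Then $X_W$
is a neighbourhood of $W$ in $V$, and $P$ has a section $e$ over $X_W$. By (F),
we have $s=eab$ on $X_W^\circ$, with $a\in\Gamma(X_W)$ and
$b\in\Gamma(\Gm\times W)$. Moving $b|_{1\times W}$ into $a$, we may assume
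$b|_{1\times W}=1$. Now $sb^{-1}$ extends to $X_W$, hence to $V$.
\end{proof}

\begin{lemma}\label{lem:global}
Let $S$ be irreducible and essentially smooth, with function field $K$. A
$\Gamma$-torsor $P$ on $\mathbb A^1_S$ which is trivial on $\mathbb A^1_K$ is
pulled back from $S$. In particular, if $H^1(\mathbb A^1_K,\Gamma)=\ast$ for all
finitely generated fields $K$, then $\Gamma$ is strongly $\Ao$-invariant.
\end{lemma}

\begin{proof}
By continuity, we may assume that $S$ is smooth. Let $P_0$ be the restriction of
$P$ to $0\times S$. Call $S'\to S$ \emph{good} if over $\mathbb A^1_{S'}$ there
is an isomorphism from $P$ to the pullback of $P_0$ which is the identity along
$0$. Such an isomorphism is unique by $\Ao$-invariance of $\Gamma$. Goodness is
therefore a Nisnevich local property, and there is a largest good open subscheme
$U\subset S$. It is non-empty by assumption.

Suppose that $z$ is a generic point of $S\setminus U$, and write the
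henselization of $S$ at $z$ as $X_Y$. Then $X_Y^\circ$ maps to $U$. Choose a
section $e$ of $P_0$ over $X_Y$. It extends to a section $s$ of $P$ over
$\Ao\times X_Y^\circ$. We apply Lemma~\ref{lem:residue} with $W=\Ao\times Y$ and
$V=\Ao\times X_Y$. This yields a normalized element
\[
b\in\Gamma(\Gm\times\Ao\times Y)=\Gamma(\Gm\times Y)
\]
such that $sb^{-1}$ extends to $V$. Restricting to $0\in\Ao$, we see that
$eb^{-1}$ extends to $X_Y$. Since $e$ itself extends, uniqueness gives $b=1$.
Thus $s$ extends to $V$, and $X_Y$ is good.

The scheme $\Spec\mathcal O_{S,z}$ is covered by $X_Y$ and the punctured
spectrum, so it is good as well. By continuity, an open neighbourhood of $z$ is
good. This is a contradiction, so $U=S$.
\end{proof}

\subsection{Torsors on the affine line}

\begin{theorem}\label{thm:FD}
An $\Ao$-invariant sheaf of groups $\Gamma$ which satisfies (F) and (D) is
strongly $\Ao$-invariant.
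\end{theorem}

\begin{proof}
Let $K$ be a field and $P$ a $\Gamma$-torsor on $\mathbb A^1_K$. It has a section
$s$ over the complement $U$ of a finite reduced subscheme $Z$. By
Lemma~\ref{lem:global}, it suffices to trivialize $P$ when $K$ is finitely
generated.

(i) We first show that $P$ is trivial if $Z$ is \'etale over $K$. We use
induction on $\deg Z$, for all fields $K$ simultaneously. The case
$Z=\emptyset$ is clear.

Suppose that $Z$ has a rational point, which we may take to be $0$. Applying
Lemma~\ref{lem:residue} with $W=\Spec K$ and $V=U\cup\{0\}$, we obtain a section
of $P$ over $V$. So $P$ is trivial by induction.

Now suppose that $Z=\Spec A$ has no rational point. It acquires one over each
factor of $A$. By the previous case, $P$ has a section $\sigma$ over
$\mathbb A^1_A$, and we can arrange that $\sigma(0)=s(0)_A$. The two pullbacks of
$\sigma$ to $\mathbb A^1_{A\otimes A}$ agree along $0$, hence everywhere by
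$\Ao$-invariance. Write $\sigma=s_A\gamma$ on $U_A$. Then $\gamma$ satisfies the
hypotheses of (D) with $c=1$, so $\gamma=b_A$ for some $b\in\Gamma(U)$. The
sections $sb$ and $\sigma$ glue to a global section of $P$.

(ii) Let $K$ be finitely generated, and let $x\in Z$ be inseparable over $K$. By
(i), it is enough to modify $s$ so that it extends to $U\cup\{x\}$.

Let $f\in K[t]$ be the minimal polynomial of $x$, so $f'=0$ and $\deg f\geq2$.
Let $\mathcal O$ be the henselian local ring of $\mathbb A^1_K$ at $x$, with
residue field $\kappa$. Choose a retraction
$\rho:\Spec\mathcal O\to\Spec\kappa$ over $k$; it need not be a $K$-morphism.
Then $(f,\rho)$ identifies $\Spec\mathcal O$ with $X_{\Spec\kappa}$. By (F),
there are a section $e$ of $P$ over $\mathcal O$ and an element
$\beta\in\Gamma(\mathbb G_{m,\kappa})$ such that $s=e\cdot(f,\rho)^*\beta$ at the
generic point of $\Spec\mathcal O$.

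Let $S$ be the henselization of $\Spec K[\lambda]$ at $\lambda=0$. Put
\[
g=f(t)+\lambda t,\qquad \mathcal Z=\{g=0\}\subset\mathbb A^1_S.
\]
Then $\mathcal Z$ is finite over $S$ with closed fibre $x$, so it is local and
henselian. The henselization $X'$ of $\mathbb A^1_S$ at $x$ is therefore a
neighbourhood of $\mathcal Z$. The projection to $\mathbb A^1_K$ induces a map
$X'\to\Spec\mathcal O$ which is an isomorphism on $\{\lambda=0\}$. Write $\rho'$
for its composition with $\rho$. The element
$(g,\rho')^*\beta\in\Gamma(X'\setminus\mathcal Z)$ glues the trivial torsors on
$X'$ and $\mathbb A^1_S\setminus\mathcal Z$ to a torsor $\mathcal P$ on
$\mathbb A^1_S$.

Since $\partial g/\partial t=\lambda$, the generic fibre of $\mathcal Z\to S$ is
\'etale. By (i), $\mathcal P$ is trivial on the generic fibre of
$\mathbb A^1_S\to S$. By Lemma~\ref{lem:global}, it is pulled back from the
henselian local scheme $S$, hence trivial. Restricting a trivialization to
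$\lambda=0$ gives a factorization
\[
(f,\rho)^*\beta=ac,\qquad a\in\Gamma(\mathcal O),\quad
c\in\Gamma(\mathbb A^1_K\setminus x).
\]
Then $sc^{-1}$ is defined on $U$ and extends over $x$.
\end{proof}

\section{Sheaves of automorphisms}
\label{sec:aut}

\subsection{Specialization}
The following construction is a non-abelian form of specialization to the normal
bundle, cf.\ \cite{rost} for cycle modules. The point is that its definition
does not use the group structure.

Let $Y$ be henselian local and put $X=X_Y$, $X^\circ=X_Y^\circ$. Let
$\iota:\Gm\times Y\to\Gm\times X$ be the inclusion, and let
$\delta:X^\circ\to\Gm\times X$ be the map $x\mapsto(t(x),x)$.

\begin{lemma}\label{lem:sp}
Let $H$ be a strongly $\Ao$-invariant sheaf of groups. There is a unique map
\[
\spe:H(X^\circ)\to H(\Gm\times Y)
\]
with $\spe(\delta^*\varphi)=\iota^*\varphi$ for all $\varphi\in H(\Gm\times X)$.
It has the following properties.
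\begin{enumerate}[(i)]
\item It commutes with all morphisms of sheaves of sets between strongly
$\Ao$-invariant sheaves of groups.
\item We have $\spe(b)=b$ for $b\in H(\Gm\times Y)$.
\item If $\spe(h)$ lies in $H(Y)$, then $h$ extends to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F), the homomorphism $\delta^*$ is surjective. We have to show that
$\delta^*\varphi=1$ implies $\iota^*\varphi=1$.

Put $W=Y\times\mathbb A^1_\lambda$. Let $V$ be the pullback of
$X\to\mathbb A^1_Y$ along the map
\[
\mathbb A^1_W\to\mathbb A^1_Y,\qquad(u,y,\lambda)\mapsto(\lambda u,y).
\]
Then $V$ is a neighbourhood of $W=\{u=0\}$ in $\mathbb A^1_W$. Its fibre over
$\lambda=1$ is $X$, and its fibre over $\lambda=0$ is $\mathbb A^1_Y$. The
function $u$ and the projection $V\to X$ define a map
$V\setminus W\to\Gm\times X$. On the two fibres, it restricts to $\delta$ and
$\iota$, respectively. Let $\psi\in H(V\setminus W)$ be the pullback of $\varphi$.

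By Lemma~\ref{lem:residue}, there is a normalized
$b\in H(\Gm\times W)=H(\Gm\times Y)$ such that $\psi b^{-1}$ extends to $V$. Over
$\lambda=1$ we have $\psi=1$, so $b=1$ by uniqueness. Hence $\psi$ extends to
$V$, and the extension is $1$ over $\lambda=1$. Its restriction to
$W=Y\times\mathbb A^1_\lambda$ is constant in $\lambda$, hence equal to $1$. Its
restriction to the fibre $\mathbb A^1_Y$ over $\lambda=0$ is constant in $u$,
hence also equal to $1$. This shows $\iota^*\varphi=1$.

Properties (i) and (ii) follow from the defining formula. For (iii), write
$h=ab$ with $a\in H(X)$ and $b\in H(\Gm\times Y)$. Then $\spe(h)=a|_Y\cdot b$. If
this lies in $H(Y)$, then so does $b$, and $h$ extends.
\end{proof}

\begin{theorem}\label{thm:equalizer}
Let $H$ and $H'$ be strongly $\Ao$-invariant sheaves of groups, and let
$v,w:H\to H'$ be morphisms of sheaves of sets, with equalizer $\Gamma\subset H$.
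Assume that $\Gamma$ carries a group structure whose multiplication extends to a
morphism of sheaves of sets $m:H\times H\to H$. Then $\Gamma$ is strongly
$\Ao$-invariant.
\end{theorem}

\begin{proof}
The sheaf $\Gamma$ is $\Ao$-invariant, so by Theorem~\ref{thm:FD} it suffices to
check (F) and (D).

Given $(\gamma,c)$ as in (D), Lemma~\ref{lem:FD} provides a unique $b\in H(U)$
with $b_A=\gamma$ and $b(0)=c$. The sections $v(b)$ and $w(b)$ agree on $U_A$
and at $0$. By the uniqueness in (D) for $H'$, they are equal. So
$b\in\Gamma(U)$.

For (F), let $\gamma\in\Gamma(X^\circ)$ and put $\beta=\spe(\gamma)$. By
Lemma~\ref{lem:sp}(i) applied to $v$ and $w$, we have
$\beta\in\Gamma(\Gm\times Y)$. Let $\beta'$ be the inverse of $\beta$ in this
group, and let $\alpha=m(\gamma,\beta')\in\Gamma(X^\circ)$. By
Lemma~\ref{lem:sp}(i) and (ii),
\[
\spe(\alpha)=m(\spe(\gamma),\spe(\beta'))=m(\beta,\beta').
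\]
This is the neutral element of $\Gamma$, which lies in $H(Y)$. By
Lemma~\ref{lem:sp}(iii), $\alpha$ extends to an element of $H(X)$. The extension
lies in $\Gamma(X)$, because $H'(X)\to H'(X^\circ)$ is injective. Thus
$\gamma=m(\alpha,\beta)$ is the required factorization.
\end{proof}

\begin{corollary}\label{cor:aut}
If $G$ is a strongly $\Ao$-invariant sheaf of groups, then so is $\Aut(G)$.
\end{corollary}

\begin{proof}
For a sheaf of sets $R$, let $G^R$ be the sheaf of all maps $R\to G$, with
pointwise multiplication. It is $\pi_1$ of the $\Ao$-local space
$\inthom(R,BG)$, hence strongly $\Ao$-invariant by Theorem~\ref{thm:morel}. Now
$\Aut(G)$ is the subsheaf of $H=G^G\times G^G$ of pairs $(\alpha,\beta)$ such that
\[
\alpha(xy)=\alpha(x)\alpha(y),\qquad\alpha\circ\beta=\id,\qquad
\beta\circ\alpha=\id.
\]
This is the equalizer of two maps from $H$ to
$H'=G^{G\times G}\times G^G\times G^G$. The multiplication extends to $H$ by the
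formula
$m((\alpha,\beta),(\alpha',\beta'))=(\alpha\circ\alpha',\beta'\circ\beta)$.
\end{proof}

\subsection{Outer automorphisms}
The next statement is due to Choudhury and Hogadi \cite{ch}. We include an
independent proof, since it follows quickly from Section~\ref{sec:strong}.

\begin{proposition}\label{prop:quotient}
Let $N\subset H$ be a normal subsheaf of groups. If $N$ and $H$ are strongly
$\Ao$-invariant, then so is $Q=H/N$.
\end{proposition}

\begin{proof}
The sheaf $Q$ is the fibre of $BN\to BH$, so it is $\Ao$-invariant. By
Lemma~\ref{lem:gersten} for $T=BN$, all $N$-torsors on $X_Y^\circ$ are trivial.
Hence $H(X_Y^\circ)\to Q(X_Y^\circ)$ is surjective, and $Q$ inherits (F) from $H$.

Let $K$ be finitely generated, and let $P$ be a $Q$-torsor on $\mathbb A^1_K$
with a section $s$ away from a finite set $Z$. Let $x\in Z$, with henselian
local ring $\mathcal O$. Write $s=eq$, where $e$ is a section over $\mathcal O$
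and $q\in Q(\operatorname{Frac}\mathcal O)$, and lift $q$ to
$h\in H(\operatorname{Frac}\mathcal O)$. Since $H^1(\mathbb A^1_K,H)=\ast$, we
have $h=ac$ with $a\in H(\mathcal O)$ and $c\in H(\mathbb A^1_K\setminus x)$.
Then $sc^{-1}$ is a section away from $Z\setminus x$. By induction $P$ is
trivial, and Lemma~\ref{lem:global} applies.
\end{proof}

\begin{corollary}\label{cor:out}
If $G$ is a strongly $\Ao$-invariant sheaf of groups, then so are its centre
$Z(G)$ and $\Out(G)$.
\end{corollary}

\begin{proof}
The centre is $\pi_1$ of the $\Ao$-local space $\inthom(BG,BG)$, based at the
identity. Now apply Proposition~\ref{prop:quotient} first to $Z(G)\subset G$,
and then to $G/Z(G)\subset\Aut(G)$.
\end{proof}

\section{Characterization of universally $\mathbb A^1$-local maps}
\label{sec:char}

\begin{lemma}\label{lem:em}
Let $n\geq1$, and let $G$ be a strongly $\Ao$-invariant sheaf of groups, abelian
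if $n\geq2$. Then every locally trivial morphism with fibre $K(G,n)$ is extended.
\end{lemma}

\begin{proof}
The connected space $B\haut(K(G,n))$ has at most two non-trivial homotopy
sheaves. For $n=1$, they are $\pi_1=\Out(G)$ and $\pi_2=Z(G)$. For $n\geq2$, they
are $\pi_1=\Aut(G)$ and $\pi_{n+1}=G$. These are strongly $\Ao$-invariant by
Corollaries~\ref{cor:aut} and \ref{cor:out}. By Theorem~\ref{thm:morel}, both
$K(G,n)$ and $B\haut(K(G,n))$ are $\Ao$-local. We conclude by
Lemma~\ref{lem:classify}.
\end{proof}

For a morphism $E\to B$, we denote by $E_n\to B$ the stages of the relative
Postnikov tower. The morphism \emph{has connected fibres} if $E_0\simeq B$. The
relative homotopy sheaves $\pi_n(E/B)$ are sheaves of groups over $E$: the
pullback along $U\to E$ is the $n$-th homotopy sheaf of the pointed space
$U\times_BE$ over $U$, cf.\ \cite[Section 6.5.1]{htt}.

\begin{definition}\label{def:lc}
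For $n\geq1$, we call $\pi_n(E/B)$ \emph{locally constant} if over some cover of
$E$ it is isomorphic to the pullback of a strongly $\Ao$-invariant sheaf of
groups $G_n$ on $\smk$, with $G_n$ abelian if $n\geq2$.
\end{definition}

Under this condition, the only obstruction to being extended lies in $\pi_0$:

\begin{theorem}\label{thm:pizero}
Let $E\to B$ be a morphism such that $\pi_n(E/B)$ is locally constant for all
$n\geq1$. Then $E\to E_0$ is extended. Moreover, $E\to B$ is extended if and
only if $E_0\to B$ is.
\end{theorem}

\begin{proof}
For $n\geq1$, the pullback of $E_n\to E_{n-1}$ along the cover $E\to E_{n-1}$ has
a section. It is therefore the Eilenberg--Mac Lane object $K(\pi_n(E/B),n)$ over
$E$, cf.\ \cite[Proposition 7.2.2.12]{htt}. Thus $E_n\to E_{n-1}$ is locally
trivial with fibre $K(G_n,n)$, and it is extended by Lemma~\ref{lem:em}. Extended
maps are closed under composition and limits, so $E\simeq\lim E_n\to E_0$ is
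extended.

If $E_0\to B$ is extended, then so is the composition $E\to B$. Conversely,
assume that $E\to B$ is extended. The pullback of $E_0\to B\times_{LB}LE_0$ along
the cover $LE\to LE_0$ is then the equivalence $E\to B\times_{LB}LE$. Hence
$E_0\to B$ is extended.
\end{proof}

We can now prove Theorem~\ref{main:1}.

\begin{theorem}\label{thm:criterion}
Let $p:E\to B$ be a morphism such that $\overline p:\overline E\to B$ has
connected fibres. Consider the following statements:
\begin{enumerate}[(i)]
\item The map $p$ is universally $\Ao$-local.
\item The map $\overline p$ is locally trivial, with a connected $\Ao$-local fibre.
\item The sheaves $\pi_n(\overline E/B)$, $n\geq1$, are locally constant.
\end{enumerate}
Then (ii) implies (iii), and (iii) implies (i). If $B$ is $\Ao$-connected, then
(i) implies (ii).
\end{theorem}

\begin{proof}
Assume (ii), and let $\overline p$ be trivial with fibre $F$ over the cover
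$B'\to B$. A $k$-point of $F$ gives a cover $B'\to B'\times F\to\overline E$.
Over it, $\pi_n(\overline E/B)$ is the pullback of $\pi_n(F)$, which is strongly
$\Ao$-invariant by Theorem~\ref{thm:morel}. This proves (iii).

Assume (iii). Since $\overline E_0\simeq B$, Theorem~\ref{thm:pizero} shows that
$\overline p$ is extended. Then (i) follows from Proposition~\ref{prop:old}.

Finally, assume that (i) holds and that $LB$ is connected. Then $B$ has a
$k$-point $b$, because $B\to LB$ is a cover. By Proposition~\ref{prop:old},
$\overline p$ is the pullback of $LE\to LB$. The fibre $F$ of $\overline p$ over
$b$ is connected and $\Ao$-local. As $b:\ast\to LB$ is a cover, $LE\to LB$ is
locally trivial with fibre $F$, and so is $\overline p$.
\end{proof}

\begin{theorem}\label{thm:connected}
Let $F$ be an $\Ao$-connected space. Then every locally trivial morphism with
fibre $F$ is universally $\Ao$-local, $B\haut(LF)$ is $\Ao$-local, and
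$\pi_0\haut(LF)$ is strongly $\Ao$-invariant.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:fibwise}(iv) and
Theorem~\ref{thm:criterion}. Apply it to $LF$. By Lemma~\ref{lem:fibwise}(iv)
and Proposition~\ref{prop:old}, all locally trivial morphisms with fibre $LF$
are extended. So $B\haut(LF)$ is $\Ao$-local by Lemma~\ref{lem:classify}. Its
fundamental group is $\pi_0\haut(LF)$, and Theorem~\ref{thm:morel} gives the last
assertion.
\end{proof}

\section{Applications: arbitrary fibres and homotopy distributivity}
\label{sec:appl}

\subsection{Arbitrary fibres}
We call $A\to A'$ a \emph{$\Sigma$-equivalence} if $\Sigma A_+\to\Sigma A'_+$ is
an $\Ao$-equivalence, where $\Sigma$ is the simplicial suspension.

\begin{proposition}\label{prop:susp}
Let $E\to B$ be locally trivial with arbitrary fibre $F$, and let $B'\to B$ be an
$\Ao$-equivalence. Then $B'\times_BE\to E$ is a $\Sigma$-equivalence.
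\end{proposition}

\begin{proof}
Consider the fibrewise suspension $M=(S^1\times E)\cup_EB$. The map $M\to B$ is
locally trivial with connected fibre $\Sigma F_+$. By
Theorem~\ref{thm:connected}, it is universally $\Ao$-local, so
$M'=B'\times_BM\to M$ is an $\Ao$-equivalence. Hence so is the map of cofibres
$M'/B'\to M/B$, which is $\Sigma(B'\times_BE)_+\to\Sigma E_+$.
\end{proof}

For example, let $E\to\mathbb A^n$ be a Nisnevich locally trivial bundle of
smooth schemes, with any fibre $F$ and any structure group. Then $F\to E$ is a
$\Sigma$-equivalence, so it induces isomorphisms on motives and Chow groups. If
$F$ is $\Ao$-connected, then $F\to E$ is an $\Ao$-equivalence.

A space $T$ is \emph{$\Sigma$-local} if $\Map(-,T)$ inverts all
$\Sigma$-equivalences. Such spaces are closed under limits. They are also closed
under $\inthom(Z,-)$, because $\Sigma(A\times Z)_+=\Sigma A_+\wedge Z_+$. If $T$
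is pointed and $\Ao$-local, then $\Omega T$ is $\Sigma$-local by adjunction.

\begin{theorem}\label{thm:groups}
Let $G$ be a simplicial sheaf of groups. Then $G\to\Omega LBG$ is a
$\Sigma$-equivalence. The space $BG$ is $\Ao$-local if and only if the underlying
space of $G$ is $\Sigma$-local.
\end{theorem}

\begin{proof}
Let $N$ be the fibre of $BG\to LBG$. By Lemma~\ref{lem:fibwise}(iii), the base
point $\ast\to N$ is an $\Ao$-equivalence. The pullback of $\ast\to BG$ to $N$ is
a map $\Omega LBG\to N$ which is locally trivial with fibre $G$. So the first
claim follows from Proposition~\ref{prop:susp}.

If $BG$ is $\Ao$-local, then $G\simeq\Omega BG$ is $\Sigma$-local. Conversely, if
$G$ is $\Sigma$-local, then $G\to\Omega LBG$ is a $\Sigma$-equivalence of
$\Sigma$-local spaces, hence an equivalence. Since $BG$ and $LBG$ are connected,
$BG\to LBG$ is an equivalence.
\end{proof}

In particular, whether a sheaf of groups is strongly $\Ao$-invariant depends
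only on its underlying sheaf of sets.

\begin{corollary}\label{cor:sigmalocal}
The conclusions of Theorem~\ref{thm:connected} hold whenever $LF$ is
$\Sigma$-local. If $F$ is a simplicial sheaf of groups, they hold only in this
case.
\end{corollary}

\begin{proof}
Put $R=\inthom(LF,LF)$. Then $\haut(LF)$ is the fibre over $(\id,\id)$ of the map
\[
R^3\to R^2,\qquad(f,g,h)\mapsto(f\circ g,\,h\circ f).
\]
If $LF$ is $\Sigma$-local, then so are $R$ and $\haut(LF)$. By
Theorem~\ref{thm:groups}, $B\haut(LF)$ is $\Ao$-local. The other conclusions
follow from Theorem~\ref{thm:morel}, Lemmas~\ref{lem:fibwise}(iv) and
\ref{lem:classify}, and Proposition~\ref{prop:old}.

Conversely, if $F$ is a group and $\ast\to BF$ is universally $\Ao$-local, then
$LF\simeq\Omega LBF$ is $\Sigma$-local.
\end{proof}

\subsection{Homotopy distributivity}
Homotopy distributivity fails $\Ao$-locally in general, cf.\ the end of
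\cite{flocal}, and also \cite{maity}. It does hold for connected spaces:

\begin{corollary}
Let $I$ be a connected small category, and let $E_\bullet\to B_\bullet$ be a
morphism of $I$-diagrams of $\Ao$-local spaces, all of whose naturality squares
are pullbacks. Assume that each $B_i$ is connected and that each $E_i\to B_i$
has connected fibres. Then, for all $i\in I$,
\[
E_i\simeq B_i\times_{L(\colim B_\bullet)}L(\colim E_\bullet).
\]
\end{corollary}

\begin{proof}
Put $B=\colim B_\bullet$ and $E=\colim E_\bullet$. Descent in the $\infty$-topos
gives $E_i\simeq B_i\times_BE$, cf.\ \cite[Theorem 6.1.3.9]{htt}. Each
$E_i\to B_i$ is locally trivial with a connected $\Ao$-local fibre, and these
fibres are all equivalent because $I$ is connected. As $\coprod B_i\to B$ is a
cover, $E\to B$ is locally trivial with the same fibre. By
Theorem~\ref{thm:connected} and Proposition~\ref{prop:old}, it is extended.
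\end{proof}

\subsection{Spherical fibrations and units}

\begin{corollary}
\begin{enumerate}[(i)]
\item For $a\geq1$ and $b\geq0$, the classifying space
$B\haut(L(S^a\wedge\Gm^{\wedge b}))$ of spherical fibrations is $\Ao$-local.
\item If $R$ is a sheaf of rings, not necessarily commutative, whose additive
group is strongly $\Ao$-invariant, then $GL_n(R)$ is strongly $\Ao$-invariant
for all $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is a case of Theorem~\ref{thm:connected}. For (ii), apply
Theorem~\ref{thm:equalizer} to the equations $gh=hg=1$ in $H=M_n(R)\times M_n(R)$.
\end{proof}

Taking for $R$ the Grothendieck--Witt sheaf, this recovers the main results of
\cite{units}, which are proved there for infinite perfect fields of
characteristic $\neq2$.

\begin{remark}\label{rem:limits}
We end with the limits of these results.
\begin{enumerate}[(i)]
\item Some condition on the fibre is necessary in Theorem~\ref{thm:connected}.
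By \cite[Lemma 5.6]{choudhury}, there is an $\Ao$-invariant sheaf of abelian
groups $G$ which is not strongly $\Ao$-invariant. Then $G\to\Omega LBG$ is not an
$\Ao$-equivalence, so the locally trivial map $\ast\to BG$ is not universally
$\Ao$-local, as already observed in \cite{flocal}. By the proof of
Theorem~\ref{thm:groups}, the same example shows that the suspension in
Proposition~\ref{prop:susp} is needed.
\item We do not know whether Theorem~\ref{thm:connected} holds for all smooth
varieties $F$, without a connectivity assumption.
\item The imperfect case remains open as well. Perfectness of $k$ enters through
Theorem~\ref{thm:morel} and through the structure of henselian local schemes,
notably the retraction $\rho$ in the proof of Theorem~\ref{thm:FD}.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{aww} A.~Asok, K.~Wickelgren and B.~Williams. The simplicial suspension
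sequence in $\Ao$-homotopy. \emph{Geom. Topol.} 21 (2017), 2093--2160.

\bibitem{bachmann:units} T.~Bachmann. Some remarks on units in
Grothendieck--Witt rings. arXiv:1612.04728.

\bibitem{bachmann} T.~Bachmann. Strongly $\Ao$-invariant sheaves (after
F.~Morel). arXiv:2406.11526.

\bibitem{bhs} C.~Balwe, A.~Hogadi and A.~Sawant. Strong $\Ao$-invariance of
$\Ao$-connected components of reductive algebraic groups. \emph{J. Topol.} 16
(2023), 634--649. Corrigendum, arXiv:2601.22555.

\bibitem{bf} A.J.~Berrick and E.~Dror Farjoun. Fibrations and nullifications.
\emph{Israel J. Math.} 135 (2003), 205--220.

\bibitem{choudhury} U.~Choudhury. Connectivity of motivic $H$-spaces.
\emph{Algebr. Geom. Topol.} 14 (2014), 37--55.

\bibitem{ch} U.~Choudhury and A.~Hogadi. The Hurewicz map in motivic homotopy
theory. arXiv:2101.01489.

\bibitem{chk} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn. The
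Bloch--Ogus--Gabber theorem. In \emph{Algebraic K-theory (Toronto, 1996)},
Fields Inst. Commun. 16, 1997, 31--94.

\bibitem{gw} M.~Giustetto and T.~Wittich. On the notion of $\Ao$-coverings.
arXiv:2610.26345.

\bibitem{hoyois} M.~Hoyois. The six operations in equivariant motivic homotopy
theory. \emph{Adv. Math.} 305 (2017), 197--279.

\bibitem{htt} J.~Lurie. \emph{Higher topos theory}. Ann. of Math. Studies 170,
Princeton University Press, 2009.

\bibitem{maity} D.~Maity. On the internal homotopy theory of the motivic
homotopy category. arXiv:2608.09592.

\bibitem{morel} F.~Morel. \emph{$\Ao$-algebraic topology over a field}. Lecture
Notes in Math. 2052, Springer, 2012.

\bibitem{mv} F.~Morel and V.~Voevodsky. $\Ao$-homotopy theory of schemes.
\emph{Publ. Math. IH\'ES} 90 (1999), 45--143.

\bibitem{myers} D.J.~Myers. Good fibrations through the modal prism.
arXiv:1908.08034.

\bibitem{rost} M.~Rost. Chow groups with coefficients. \emph{Doc. Math.} 1
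(1996), 319--393.

\bibitem{classify} M.~Wendt. Classifying spaces and fibrations of simplicial
sheaves. \emph{J. Homotopy Relat. Struct.} 6 (2011), 1--38.

\bibitem{flocal} M.~Wendt. Fibre sequences and localization of simplicial
sheaves. \emph{Algebr. Geom. Topol.} 13 (2013), 1779--1813; arXiv:1011.4784.

\bibitem{units} M.~Wendt. Units in Grothendieck--Witt rings and
$\Ao$-spherical fibrations. arXiv:1304.5922.

\end{thebibliography}

\end{document}
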